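\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CA}[1]{\Pi^{1}_{#1}\mbox{{\rm -CA}}_{0}}
\newcommand{\CAw}[1]{\Pi^{1}_{#1}\mbox{{\rm -CA}}_{0}^{\omega}}
\newcommand{\PF}[1]{\Sigma^{1-}_{#1}\mbox{{\rm -CA}}}
\newcommand{\AC}[1]{\Sigma^{1}_{#1}\mbox{{\rm -AC}}}
\newcommand{\QF}[1]{\mbox{{\rm QF-AC}}^{#1}}
\newcommand{\RCAw}{{\rm RCA}_{0}^{\omega}}
\newcommand{\HBU}{{\rm HBU}}
\newcommand{\LIN}{{\rm LIN}}
\newcommand{\MAX}{{\rm MAX}}
\newcommand{\Max}{{\rm Max}}
\newcommand{\Ck}{\mathcal{C}_{k}}
\newcommand{\prf}{\noindent{\it Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{Cousin's lemma and the maximal distinguished set}
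\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Normann and Sanders showed that Cousin's lemma $\HBU$ for arbitrary gauges is weak by itself, and becomes strong in the presence of comprehension functionals. We determine how strong. For each $k\geq 1$, $\CAw{k}+\HBU$ proves the same $\Sigma^{1}_{2}$- and $\Pi^{1}_{2}$-sentences as $\PF{k+1}+\CA{k}$, and its second order theorems are axiomatized by the existence of maximal distinguished sets. In particular, Cousin's lemma with the Suslin functional has exactly the strength of parameter free $\Sigma^{1}_{2}$-comprehension over $\CA{1}$.
\end{abstract}

\section{Introduction}\label{sect:intro}

Normann and Sanders \cite{NS1,NS2} proved the following about Cousin's lemma, the compactness principle behind the gauge integral. The lemma, denoted $\HBU$, states that for an arbitrary $\delta:[0,1]\to\mathbb{R}^{+}$ finitely many of the intervals $(x-\delta(x),x+\delta(x))$ cover $[0,1]$. The theory $\CAw{k}$ extends the base theory $\RCAw$ of higher order arithmetic by a functional $S_{k}$ deciding $\Sigma^{1}_{k}$-formulas, and $S_{1}$ is the Suslin functional.

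\begin{theorem}\label{th:NS}
None of the theories $\CAw{k}$ proves $\HBU$. The second order consequences of $\RCAw+\HBU$ do not go beyond ${\rm WKL}_{0}$.
\end{theorem}

The lemma gains strength when it is combined with comprehension. Together with Feferman's $\mu$ it yields arithmetical transfinite recursion \cite{NS1}, and Barrett, Downey and Greenberg \cite{BDG} placed its restriction to Borel gauges at the level of ${\rm ATR}_{0}$. Together with $S_{1}$, any \textit{realiser} of $\HBU$ computes Gandy's superjump \cite{NS1}, and even non-monotone induction \cite{N18,N20}. A realiser is a functional of type 3 which returns a subcover for each gauge. It is obtained from $\HBU$ by a choice principle of higher type, and it can be used again to define new gauges. So these results leave the strength of the lemma itself undetermined. As far as we know, the strength of $\CAw{k}+\HBU$ has not been identified for any $k\geq 1$.

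We identify it for all of them. $\PF{k+1}$ is comprehension for $\Sigma^{1}_{k+1}$-formulas without set parameters, cf.\,subsection \ref{subsec:theories}.

\begin{theorem}\label{th:main}
For each $k\geq 1$ the theories
\[
\CAw{k}+\HBU\qquad\mbox{and}\qquad \PF{k+1}+\CA{k}
\]
prove the same $\Sigma^{1}_{2}$-sentences and the same $\Pi^{1}_{2}$-sentences. These theorems remain the same when $\QF{0,1}$ is added to the former, or $\AC{k+1}$ to the latter.
\end{theorem}

For $k=1$ the theory on the right is the one studied by Arai \cite{A1,A2} in connection with a single stable ordinal. Extensions of it occur in the analysis of monotone induction in explicit mathematics \cite{GRS}, and in Rathjen's ordinal analysis \cite{R05}.

We also obtain the whole second order part. The schema $\Max_{k}$ states that every operator defined by finitely many nested $\Sigma^{1}_{k}$-formulas has a maximal distinguished set, cf.\,Definition \ref{df:Max}.

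\begin{theorem}\label{th:axiom}
Let $k\geq 1$, and let $A$ be a sentence of second order arithmetic.
\begin{enumerate}
\item $\CAw{k}+\HBU\vdash A$ iff $\CA{k}+\Max_{k}\vdash A$.
\item $\CAw{k}+\QF{0,1}+\HBU\vdash A$ iff $\AC{k+1}_{0}+\Max_{k}\vdash A$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $k\geq 1$.
\begin{enumerate}
\item\label{cor:main.1} $\CAw{k}+\HBU$ proves that $\AC{k+1}_{0}$ has a countable coded $\beta$-model.
\item\label{cor:main.2} $\CAw{k}+\QF{0,1}+\HBU$ does not prove $\PF{k+1}$, let alone $\CA{k+1}$.
\item\label{cor:main.3} Neither of the second order parts in Theorem \ref{th:axiom} is finitely axiomatizable.
\end{enumerate}
\end{corollary}

The same results hold for the Lindel\"of lemma for Baire space in place of $\HBU$, by Lemma \ref{lem:equiv}. They do not cover the case $k=0$, nor theories in which a realiser is postulated.

Our tool comes from well-foundedness proofs. A \textit{distinguished set}, a notion due to Buchholz \cite{B75}, is a well-ordered initial run of a non-monotone construction. Any two are comparable, so that their union is the largest one. The idea of \cite{A2} is that this union has a $\Sigma^{1}_{2}$-definition without set parameters. It is therefore a set in $\PF{2}+\CA{1}$, and one can argue from its maximality. We use this idea, but none of the results of \cite{A1,A2} on ordinal notations.

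Consider distinguished sets for an arbitrary operator on sets of numbers. Comparability lets compactness do the work of the comprehension axiom: if no distinguished set is maximal, then each point of Cantor space has a neighbourhood which all sufficiently long distinguished sets avoid, and finitely many such neighbourhoods cannot cover. Next, the argument of \cite{A2} applies to operators with definable parameters, and the definable sets form a model. Finally, the maximal distinguished set of an operator which collects witnesses acts as a complete $\Sigma^{1}_{k+1}$-set, provided that only finitely many jumps of it are taken. The bounds match because each gauge definable from $S_{k}$ uses only finitely many jumps.

Several ingredients have earlier sources. The comparison argument goes back to Zermelo \cite{Z}. Lemmas \ref{lem:key} and \ref{lem:equiv} are axiomatic counterparts of Normann's computations \cite{N18,N20}, which in one direction follow Borel's proof of compactness. The passage from non-monotone induction to stability is due to Richter and Aczel \cite{RA}, and is used proof-theoretically for $k=1$ in \cite{R96,GRS}. Term models like that of Lemma \ref{lem:expand} are found in \cite{H}, and the cut in Lemma \ref{lem:cut} follows the conservation proofs in \cite[IX.4]{S}.

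\subsection{The theories}\label{subsec:theories}

Kohlenbach's $\RCAw$ \cite{K} is a theory in all finite types. It has the combinators, $0$, successor, a recursor $R_{0}$ for numerical values, extensionality, quantifier free induction and $\QF{1,0}$. Here $\QF{\rho,\tau}$ is the schema
$\forall x^{\rho}\exists y^{\tau}A(x,y)\to\exists F\forall x\,A(x,Fx)$
for quantifier free $A$. Sets of numbers are identified with their characteristic functions. In $\CAw{k}$ the functional $S_{k}$ decides the complete $\Sigma^{1}_{k}$-formula in Kleene normal form. From it one defines $S_{1}$ and the search operator $\mu$.

Let $\bar{f}n$ be the sequence of the first $n$ values of $f$, and $[s]$ the set of infinite extensions of $s$. Besides $\HBU$ we consider two principles.
\begin{description}
\item[$\HBU_{c}$:] For each $G:2^{\N}\to\N$ there are $X_{0},\ldots,X_{m}\in 2^{\N}$ such that the sets $[\bar{X}_{i}G(X_{i})]$ cover $2^{\N}$.
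\item[$\LIN$:] For each $G:\N^{\N}\to\N$ there is a sequence $(f_{n})_{n}$ such that the sets $[\bar{f}_{n}G(f_{n})]$ cover $\N^{\N}$.
\end{description}

Our reference for second order arithmetic is \cite{S}. In $\PF{k+1}$ number parameters are allowed. $\AC{j}$ is the schema of countable choice for $\Sigma^{1}_{j}$-formulas. Models need not be $\omega$-models. A \textit{submodel} has the same numbers as the given model, and it is a \textit{$\beta_{j}$-submodel} if $\Sigma^{1}_{j}$-formulas with parameters in it are absolute. Pairs and finite sequences are identified with numbers, and $X_{e}=\{i:(e,i)\in X\}$ is a \textit{column} of $X$.
\medskip

Section \ref{sect:definable} describes the functionals definable from $S_{k}$, and collects what we need on constructible sets. Distinguished sets are treated in section \ref{sect:dist}, where the theorems are proved. From now on an integer $k\geq 1$ is fixed.

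\section{Definable functionals}\label{sect:definable}

\subsection{Nested $\Sigma^{1}_{k}$-formulas}

\begin{definition}\label{df:Ck}
{\rm
\begin{enumerate}
\item
Let $\sigma(Y_{1},\ldots,Y_{r})$ be a $\Sigma^{1}_{k}$-formula with all free set variables shown. For formulas $\varphi_{l}(j)$, the formula $\sigma(\varphi_{1},\ldots,\varphi_{r})$ results from replacing each $t\in Y_{l}$ by $\varphi_{l}(t)$, with bound variables renamed to avoid capture. $\Ck$ is the least class which contains the atomic formulas and is closed under these operations.
\item
$J(X)=\{(e,i):\sigma_{k}(e,i,X)\}$ for a universal $\Sigma^{1}_{k}$-formula $\sigma_{k}$. Thus every set which is $\Sigma^{1}_{k}$-definable from $X$ and number parameters is a column of $J(X)$. We write $J^{n}$ for the $n$-th iterate of $J$.
\end{enumerate}
}
\end{definition}

Arithmetical formulas count as $\Sigma^{1}_{k}$. Hence $\Ck$ is closed under connectives and number quantifiers. It is also closed under substitution for free set variables.

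\begin{proposition}\label{prp:Ck}
Let $\varphi(\vec{x},\vec{X})\in\Ck$, with all free variables shown.
\begin{enumerate}
\item\label{prp:Ck.1}
For some $n$ and $e$, $\CA{k}$ proves that $\{\vec{x}:\varphi\}$ is the $e$-th column of $J^{n}(\bigoplus\vec{X})$. In particular it proves $\Ck$-comprehension.
\item\label{prp:Ck.2}
In $\CA{k}+\AC{k}$, $\varphi$ is equivalent to a $\Sigma^{1}_{k+1}$-formula.
\item\label{prp:Ck.3}
In $\CAw{k}$, $\varphi$ has a characteristic functional.
\item\label{prp:Ck.4}
$\varphi$ is absolute between a model of $\CA{k}$ and any $\beta_{k}$-submodel which satisfies $\CA{k}$.
\end{enumerate}
\end{proposition}
\prf
\ref{prp:Ck}.\ref{prp:Ck.1} by induction on $\varphi$. Let $\varphi=\sigma(\varphi_{1},\ldots,\varphi_{r})$. For large $n$ the sets $\{(j,\vec{x}):\varphi_{l}\}$ are fixed columns of $J^{n}(\bigoplus\vec{X})$. Then $\varphi$ is $\Sigma^{1}_{k}$ in this set, and defines a fixed column of its jump. The same induction gives \ref{prp:Ck}.\ref{prp:Ck.3} and \ref{prp:Ck}.\ref{prp:Ck.4}.

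\ref{prp:Ck}.\ref{prp:Ck.2}. The inclusion $J(X)\subset Y$ is $\Pi^{1}_{k}$, and $Y\subset J(X)$ is $\Sigma^{1}_{k}$ by $\AC{k}$. So $Y=J(X)$ is $\Sigma^{1}_{k+1}$, and \ref{prp:Ck}.\ref{prp:Ck.1} applies.
\eprf

\begin{lemma}\label{lem:expand}
Each model $M$ of $\CA{k}$ expands to a model $M^{\omega}$ of $\CAw{k}$ with the following properties.
\begin{enumerate}
\item\label{lem:expand.1} The objects of types $0$ and $1$ are the numbers and the functions of $M$.
\item\label{lem:expand.2} For each functional $F$ of $M^{\omega}$ with a function argument and number arguments, the relation $F(f,\vec{x})=y$ is defined in $M$ by a $\Ck$-formula with parameters.
\item\label{lem:expand.3} If $M\models\AC{k+1}$, then $M^{\omega}\models\QF{0,1}$.
\end{enumerate}
\end{lemma}
\prf
Take, externally, the full type structure over the set of numbers of $M$. Interpret $R_{0}$, $\mu$ and $S_{k}$ as in $M$ when their function argument belongs to $M$, and give them the value $0$ otherwise. Let $\mathcal{D}_{\tau}$ be the set of values of closed terms of type $\tau$, built from these three constants, the combinators, and names for all numbers and functions of $M$.

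We claim the following for each $\lambda$-term $t$ of type $0$ over these constants whose free variables stand for numbers or for functions of numbers: for assignments in $M$, the relation $t=y$ is defined by a $\Ck$-formula. We may assume that $t$ is in long $\beta\eta$-normal form, and use induction on it. Then $t=h\,t_{1}\cdots t_{m}$ for a variable or constant $h$ of type level at most $2$. Each $t_{l}$ has the form $\lambda\vec{x}.s$, where $s$ and the possibly empty list $\vec{x}$ are of type $0$. By the induction hypothesis $t_{l}$ denotes a number, or a function with a $\Ck$-graph. Such a function belongs to $M$ by Proposition \ref{prp:Ck}.\ref{prp:Ck.1}. Hence $h$ takes its intended value. The relation between this value and the graphs of the arguments is a Boolean combination of $\Sigma^{1}_{k}$-formulas, and substitution proves the claim.

On $\mathcal{D}_{0}$ let $\approx$ be equality. For $F,G\in\mathcal{D}_{\rho\to\tau}$ let $F\approx G$ iff $Fx\approx Gy$ whenever $x\approx y$ in $\mathcal{D}_{\rho}$. These relations are symmetric and transitive. At type level $1$ they are equality, since every number has a name. So each constant of level at most $2$ is related to itself, and so are the combinators. By induction on terms $\approx$ is reflexive. Let $M^{\omega}$ be the quotient. It is extensional: if $Fx\approx Gx$ for all $x$, then $x\approx y$ gives $Fx\approx Gx\approx Gy$.

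The claim yields \ref{lem:expand}.\ref{lem:expand.1} and \ref{lem:expand}.\ref{lem:expand.2}. By \ref{lem:expand}.\ref{lem:expand.1} the axioms for $R_{0}$ and $S_{k}$ and quantifier free induction hold. A quantifier free formula with parameters can be written as an equation $t=0$. If $\forall f\exists n\,t(f,n)=0$, then $\lambda f.\mu n[t(f,n)=0]$ is a choice functional, so $\QF{1,0}$ holds. Finally let $M\models\AC{k+1}$. Then $t(x,f)=0$ is $\Sigma^{1}_{k+1}$ by Proposition \ref{prp:Ck}.\ref{prp:Ck.2}, and a choice sequence for $\forall x\exists f\,t(x,f)=0$ exists in $M$.
\eprf

\subsection{Constructible sets}

Constructibility is needed only for $k\geq 2$. A reader interested in the Suslin functional may skip Proposition \ref{prp:L} and subsection \ref{subsec:toL}.

\begin{definition}
{\rm
Let $M\models\CA{k}$ and $P\in M$. The pair $(M,P)$ is \textit{tame} if either $k=1$, or $M$ satisfies that every set is constructible from $P$.
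}
\end{definition}

\begin{proposition}\label{prp:tame}
Let $(M,P)$ be tame.
\begin{enumerate}
\item\label{prp:tame.1} $M\models\AC{k}$.
\item\label{prp:tame.2} Each $\Sigma^{1}_{k+1}$-formula $\theta(x,Y)$ has a uniformization. This is a $\Sigma^{1}_{k+1}$-formula $\theta^{*}(x,Y)$, with no new set parameter except $P$, such that in $M$ we have $\theta^{*}\to\theta$ and $\exists Y\theta\to\exists!Y\theta^{*}$.
\item\label{prp:tame.3} Let $N$ be a submodel which contains $P$ and every set that is $\Sigma^{1}_{k}$-definable in $M$ from parameters in $N$. Then $N$ is a $\beta_{k}$-submodel, and $N\models\CA{k}$.
\end{enumerate}
\end{proposition}
\prf
For $k=1$ these are the provability of $\AC{1}$, Kond\^o's theorem and Kleene's basis theorem, cf.\,\cite[V.8, VI.2, VII.1]{S}. For $k\geq 2$, selecting least witnesses in the canonical well-ordering of $L(P)$ gives $\AC{j}$ for $j\leq k$ and $\Sigma^{1}_{j}$-uniformization for $2\leq j\leq k+1$, cf.\,\cite[VII.6]{S}. In \ref{prp:tame}.\ref{prp:tame.3}, $N$ is a $\beta_{1}$-submodel by Kleene's theorem. Let $2\leq j\leq k$, and let a $\Sigma^{1}_{j}$-formula with parameters in $N$ be true in $M$. The witness selected by uniformization is $\Sigma^{1}_{j}$-definable from $P$ and these parameters, so it lies in $N$. By induction on $j$, $N$ is a $\beta_{j}$-submodel. Comprehension in $N$ follows.
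\eprf

\begin{proposition}\label{prp:L}
Let $k\geq 2$, $M\models\CA{k}$ and $P\in M$. Let $L$ be the submodel of the sets which in $M$ are constructible from $P$.
\begin{enumerate}
\item\label{prp:L.1} $L$ is a $\beta_{2}$-submodel, and $(L,P)$ is tame.
\item\label{prp:L.2} `$Y\in L$' is $\Sigma^{1}_{2}$ in $P$. For parameters in $L$, the relativization to $L$ of a $\Sigma^{1}_{j}$-formula $(j\geq 2)$ is $\Sigma^{1}_{j}$ in $P$, and that of a $\Ck$-formula is $\Ck$ in $P$.
\item\label{prp:L.3} Either $L$ satisfies full comprehension, or each $Z\in M$ whose columns all lie in $L$ is {\rm covered}, i.e., some $Z'\in L$ has every column of $Z$ among its columns.
\end{enumerate}
\end{proposition}
\prf
For \ref{prp:L}.\ref{prp:L.1} and the complexity of `$Y\in L$', see \cite[VII.4, VII.5]{S}. The claim on $\Sigma^{1}_{j}$-formulas follows by counting quantifiers, as $\Pi^{1}_{1}$-formulas are absolute. The claim on $\Ck$ follows by induction, since $L$ satisfies $\Ck$-comprehension.

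\ref{prp:L}.\ref{prp:L.3}. Suppose that the columns of $Z$ lie in $L$, and that $Z$ is not covered. By $\AC{2}$, which is provable in $\CA{2}$, there is an ordinal $\gamma>\omega$ of $M$ such that all columns of $Z$ lie in $L_{\gamma}(P)$. Assume that some $Y\in L$ is outside $L_{\gamma}(P)$. By \ref{prp:L}.\ref{prp:L.1}, $L$ contains a code of a level $L_{\delta}(P)$ with $Y\in L_{\delta}(P)$. Then $\delta>\gamma$, and the code provides a cover of $Z$, a contradiction. So $L$ consists exactly of the sets of numbers in $L_{\gamma}(P)$. Any set of numbers definable over $L$ then belongs to $L_{\gamma+1}(P)$, and hence to $L$.
\eprf

\section{Conservation proof with the maximal distinguished set}\label{sect:dist}

\subsection{Distinguished sets}

In this subsection $\Gamma$ is an operator on sets of numbers. Either it is an arbitrary functional and we work in $\CAw{1}$, or $\Gamma(X)=\{i:\varphi(i,X)\}$ for a $\Ck$-formula $\varphi$ with parameters and we work in $\CA{k}$. In the latter case we call $\Gamma$ a \textit{$\Ck$-operator}.

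\begin{definition}\label{df:dist}
{\rm
Let $D,E$ be sets of pairs.
\begin{enumerate}
\item
$|D|=\{a:(a,a)\in D\}$, $D_{\leq a}=\{b:(b,a)\in D\}$ and $D_{<a}=\{b\in D_{\leq a}:(a,b)\notin D\}$. The restrictions of $D$ to the last two sets are $D[a]=D\cap(D_{\leq a})^{2}$ and $D[<\!a]=D\cap(D_{<a})^{2}$.
\item
$D$ is \textit{distinguished} if it is a total preorder on $|D|$ with well-founded strict part, and
\begin{equation}\label{eq:dist}
\forall a\in|D|\,\bigl(D_{\leq a}=D_{<a}\cup\Gamma(D_{<a})\bigr).
\end{equation}
A distinguished set is \textit{closed} if $\Gamma(|D|)\subset|D|$.
\item
$D\sqsubseteq E$ means $D=E\cap(\N\times|D|)$, i.e., $D$ is an initial segment of $E$.
\item
$D^{+}=D\cup\bigl((|D|\cup\Gamma(|D|))\times(\Gamma(|D|)\setminus|D|)\bigr)$.
\end{enumerate}
}
\end{definition}

For a $\Ck$-operator, `$D$ is distinguished' and `$D$ is closed' are $\Ck$-formulas. Note that (\ref{eq:dist}) gives $a\in\Gamma(D_{<a})$ and $D[a]=D[<\!a]^{+}$ for $a\in|D|$.

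\begin{proposition}\label{prp:dist}
Let $D$ and $E$ be distinguished.
\begin{enumerate}
\item\label{prp:dist.1} $D\sqsubseteq E$ or $E\sqsubseteq D$.
\item\label{prp:dist.2} $D^{+}$ is distinguished and $D\sqsubseteq D^{+}$. Moreover $D$ is closed iff no distinguished set extends it properly.
\item\label{prp:dist.3} If a set $U$ is the union of a class of distinguished sets, then $U$ is distinguished, and each member of the class is an initial segment of $U$.
\item\label{prp:dist.4} If the union $\mathcal{W}$ of all distinguished sets exists as a set, then it is a closed distinguished set.
\end{enumerate}
\end{proposition}
\prf
\ref{prp:dist}.\ref{prp:dist.1}. The set $A=\{a\in|D|\cap|E|:D[a]=E[a]\}$ is downward closed in both preorders, and they agree on it. We are done if $A=|D|$ or $A=|E|$. Otherwise let $a$ be $D$-minimal in $|D|\setminus A$, and $b$ be $E$-minimal in $|E|\setminus A$. Then $D_{<a}=A=E_{<b}$, and (\ref{eq:dist}) yields $D_{\leq a}=A\cup\Gamma(A)=E_{\leq b}$. So $a$ is $E$-equivalent to $b$. Both $D[a]$ and $E[a]$ consist of the common preorder on $A$, followed by the single class $\Gamma(A)\setminus A$. Hence $a\in A$, a contradiction.

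\ref{prp:dist}.\ref{prp:dist.2}. The first claim is read off from the definition, and $D^{+}\neq D$ if $D$ is not closed. Conversely let $D\sqsubseteq E\neq D$, and take a minimal $a\in|E|\setminus|D|$. Then $E_{<a}=|D|$ and $a\in\Gamma(|D|)\setminus|D|$.

\ref{prp:dist}.\ref{prp:dist.3}. By \ref{prp:dist}.\ref{prp:dist.1}, each member $D$ satisfies $D=U\cap(\N\times|D|)$, and any three elements of $|U|$ lie in the field of one member. So $U$ is a total preorder satisfying (\ref{eq:dist}). A non-empty $B\subset|U|$ meets some $|D|$, and a $D$-minimal element of $B\cap|D|$ is $U$-minimal in $B$.

\ref{prp:dist}.\ref{prp:dist.4}. $\mathcal{W}$ is distinguished by \ref{prp:dist}.\ref{prp:dist.3}, and $\mathcal{W}^{+}\subset\mathcal{W}$ by \ref{prp:dist}.\ref{prp:dist.2}.
\eprf

Thus a closed distinguished set is the same thing as the maximal distinguished set.

\begin{definition}\label{df:Max}
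{\rm
$\MAX$ is the third order sentence stating that every operator has a closed distinguished set. $\Max_{k}$ is the second order schema stating this for each $\Ck$-operator, with all parameters universally quantified.
}
\end{definition}

\subsection{Covers}

The next lemma obtains the maximal distinguished set from compactness.

\begin{lemma}\label{lem:key}
$\CAw{1}$ proves $\HBU_{c}\to\MAX$.
\end{lemma}
\prf
Suppose that $\Gamma$ has no closed distinguished set. Regard each $X\in 2^{\N}$ as a set of pairs, and call $a$ \textit{sound} in $X$ if $(a,a)\in X$ and $X[a]$ is distinguished. Soundness is decided by a functional, since $S_{1}$ decides well-foundedness and the other conditions are arithmetical in $\Gamma$. Let
\[
C(X)=\bigcup\{X[a]: a\mbox{ is sound in }X\},\qquad E(X)=C(X)^{+}.
\]
Both sets are distinguished by Proposition \ref{prp:dist}. As $C(X)$ is not closed, there is an $a\in|E(X)|\setminus|C(X)|$. This $a$ is not sound in $X$, and $E(X)_{\leq a}=|E(X)|$. Hence $X$ and $E(X)$ differ at some pair $(b,c)$ with $c\in|E(X)|$, for otherwise $X[a]=E(X)$ and $a$ would be sound. Let $G(X)$ be the least such pair plus one. Any $F$ with $E(X)\sqsubseteq F$ agrees with $E(X)$ at this pair. Therefore
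\begin{equation}\label{eq:avoid}
E(X)\sqsubseteq F\ \Rightarrow\ F\notin[\bar{X}G(X)].
\end{equation}
Apply $\HBU_{c}$ to $G$, and let $X_{0},\ldots,X_{m}$ be the centres of a finite cover. By Proposition \ref{prp:dist}.\ref{prp:dist.3} each $E(X_{i})$ is an initial segment of $F=\bigcup_{i\leq m}E(X_{i})$. By (\ref{eq:avoid}) the point $F$ is not covered, a contradiction.
\eprf

\begin{lemma}\label{lem:equiv}
$\HBU$, $\HBU_{c}$, $\LIN$ and $\MAX$ are equivalent over $\CAw{1}$.
\end{lemma}
\prf
$\MAX\to\LIN$. Let $G:\N^{\N}\to\N$. For a set $A$ of finite sequences let $T_{A}$ be the tree of sequences with no initial segment in $A$. With $S_{1}$ we decide whether $T_{A}$ has a path, and if so compute its leftmost path $\ell_{A}$. Put $\Gamma(A)=\{\bar{\ell}_{A}G(\ell_{A})\}$ in this case, and $\Gamma(A)=\emptyset$ otherwise. In the first case $\Gamma(A)\not\subset A$. So for a closed distinguished set $D$ the tree $T_{|D|}$ has no path, i.e., the sets $[a]$ with $a\in|D|$ cover $\N^{\N}$. Each such $a$ lies in $\Gamma(D_{<a})$, so $a=\bar{f}_{a}G(f_{a})$ for $f_{a}=\ell_{D_{<a}}$. The $f_{a}$ form the required sequence.

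$\LIN\to\HBU_{c}$. Extend $G$ to $\N^{\N}$ by $G(f)=1+\mu i[f(i)>1]$ for $f\notin 2^{\N}$. The new neighbourhoods miss $2^{\N}$. So the binary members of a countable subcover already cover $2^{\N}$, and weak K\"onig's lemma selects finitely many of them.

$\HBU_{c}\to\MAX$ is Lemma \ref{lem:key}.

The remaining equivalence is known \cite{NS1}, and we recall the translations. Given $\delta$, let $r(X)=\sum_{i}X(i)2^{-i-1}$, and let $G(X)$ be the least $m$ with $2^{-m}<\delta(r(X))$. The surjection $r$ maps $[\bar{X}G(X)]$ into the interval around $r(X)$. Given $G$, let $c(X)=\sum_{i}2X(i)3^{-i-1}$ and $\delta(c(X))=3^{-G(X)}$. For $x$ outside the range of $c$ let $\delta(x)$ be its distance from this range. Intervals of the second kind miss the range, and $|c(Y)-c(X)|<3^{-G(X)}$ implies $Y\in[\bar{X}G(X)]$.
\eprf

\noindent
{\it Proof} of Theorem \ref{th:axiom}.
By Proposition \ref{prp:Ck}.\ref{prp:Ck.3} each $\Ck$-operator is a functional in $\CAw{k}$. So $\CAw{k}+\HBU$ proves $\Max_{k}$ by Lemma \ref{lem:equiv}. Since $S_{k}$ makes $\Pi^{1}_{k}$-formulas quantifier free, $\QF{0,1}$ yields $\AC{k+1}$.

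Conversely let $M\models\CA{k}+\Max_{k}$. By Lemma \ref{lem:expand} every operator of $M^{\omega}$ is a $\Ck$-operator of $M$. Hence $M^{\omega}$ satisfies $\MAX$, and so $\HBU$. It has the same second order part as $M$, and satisfies $\QF{0,1}$ if $M\models\AC{k+1}$. The completeness theorem finishes the proof.
\eprf

Applying Lemma \ref{lem:equiv} in $M^{\omega}$ for an arbitrary $M\models\CA{k}$, we also see that $\Max_{k}$ is equivalent over $\CA{k}$ to $\HBU_{c}$ for gauges with $\Ck$-graphs. This continues the classification of \cite{BDG} beyond the Borel gauges.

\subsection{Passing to constructible sets}\label{subsec:toL}

\begin{lemma}\label{lem:toL}
Let $k\geq 2$, and let $M$, $P$ and $L$ be as in Proposition \ref{prp:L}.
\begin{enumerate}
\item\label{lem:toL.1} If $M\models\Max_{k}$, then $L\models\Max_{k}$.
\item\label{lem:toL.2} If $P=\emptyset$ and $M\models\PF{k+1}$, then $L\models\PF{k+1}$.
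\end{enumerate}
\end{lemma}
\prf
If $L$ satisfies full comprehension, both conclusions hold, the first by Proposition \ref{prp:dist}.\ref{prp:dist.4}. By Proposition \ref{prp:L}.\ref{prp:L.3} we may therefore assume that every set of $M$ with all columns in $L$ is covered.

\ref{lem:toL}.\ref{lem:toL.1}. Let $\Gamma$ be a $\Ck$-operator of $L$. By Proposition \ref{prp:L}.\ref{prp:L.2} there is a $\Ck$-operator $\Gamma'$ of $M$ which agrees with $\Gamma$ on the sets in $L$. Let $D\in M$ be closed and distinguished for $\Gamma'$. It suffices to show $D\in L$.

Suppose not. By $\CA{2}$ the set of those $a\in|D|$ with $D[<\!a]\notin L$ exists. So there is a shortest initial segment $E$ of $D$ with $E\notin L$. For $a\in|E|$ we have $D[<\!a]\in L$, and hence $D[a]=D[<\!a]^{+}\in L$. This set is $\Gamma$-distinguished in $L$. Choose $Z'\in L$ having all $D[a]$ with $a\in|E|$ among its columns. In $L$ form the union $U$ of the $\Gamma$-distinguished columns of $Z'$, by $\Ck$-comprehension. Proposition \ref{prp:dist}.\ref{prp:dist.3} gives $D[a]\sqsubseteq U$ for all $a\in|E|$, so $E\sqsubseteq U$. As $L$ is a $\beta_{1}$-submodel, $U$ is well-founded in $M$. Thus $E=U$, or $E=U[<\!b]$ for some $b$. In both cases $E\in L$, a contradiction.

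\ref{lem:toL}.\ref{lem:toL.2}. Let $\psi(x,Y)$ be $\Pi^{1}_{k}$ without set parameters, and let $\psi^{*}$ be its uniformization in $L$. By Proposition \ref{prp:L}.\ref{prp:L.2} and $\PF{k+1}$ the set
\[
Z=\{(x,i):L\models\exists Y(\psi^{*}(x,Y)\land i\in Y)\}
\]
exists in $M$. Each of its columns is a witness from $L$ or is empty. Let $Z'\in L$ cover it. In $L$ the formula $\exists Y\psi(x,Y)$ is then equivalent to $\exists d\,\psi(x,Z'_{d})$, which defines a set by $\Ck$-comprehension.
\eprf

\subsection{Conservation proof concluded}

We first obtain maximal distinguished sets from parameter free comprehension, in the manner of \cite{A2}.

\begin{lemma}\label{lem:definable}
Each model $M$ of $\PF{k+1}+\CA{k}$ has a $\beta_{2}$-submodel $N$ of $\AC{k+1}_{0}+\Max_{k}$ whose sets are the columns of a single set in $M$.
\end{lemma}
\prf
For $k\geq 2$ we may pass to the constructible sets, by Proposition \ref{prp:L}.\ref{prp:L.1} and Lemma \ref{lem:toL}.\ref{lem:toL.2}. So assume that $(M,\emptyset)$ is tame. Let $\theta(e,Y)$ be universal for $\Sigma^{1}_{k+1}$-formulas with no set parameter other than $Y$, and let $\theta^{*}$ uniformize it. Put
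\[
N=\{Y\in M: M\models\exists e\,\theta^{*}(e,Y)\}.
\]
A parameter from $N$ can be replaced by its definition. Hence:
\begin{enumerate}
\item[(a)] Each $\Sigma^{1}_{k+1}$-formula with parameters in $N$ is equivalent in $M$ to one without set parameters, and so obeys comprehension in $M$.
\item[(b)] If such a formula is satisfied in $M$ by some set, then it is satisfied in $M$ by a set from $N$.
\end{enumerate}
In particular $\emptyset\in N$, and $N$ consists of the columns of the set $\{(e,i):\exists Y(\theta^{*}(e,Y)\land i\in Y)\}$, which exists in $M$.

By Propositions \ref{prp:tame}.\ref{prp:tame.1} and \ref{prp:Ck}.\ref{prp:Ck.2}, (a) and (b) apply to $\Ck$-formulas. For a $\Sigma^{1}_{k}$-formula $\sigma$ with parameters in $N$, apply (b) to $\forall i(i\in Y\leftrightarrow\sigma(i))$. It shows that $\{i:\sigma(i)\}\in N$. By Proposition \ref{prp:tame}.\ref{prp:tame.3}, $N$ is a $\beta_{k}$-submodel satisfying $\CA{k}$. By (b) it is a $\beta_{k+1}$-submodel.

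Let $\Gamma$ be a $\Ck$-operator with parameters in $N$. The union $\mathcal{W}$ of all its distinguished sets is defined by a $\Sigma^{1}_{k+1}$-formula, so it exists in $M$ by (a). It is closed by Proposition \ref{prp:dist}.\ref{prp:dist.4}. By (b) a closed distinguished set lies in $N$, and it has this property in $N$ by Proposition \ref{prp:Ck}.\ref{prp:Ck.4}. Thus $N\models\Max_{k}$.

For $\AC{k+1}$ it is enough to treat a $\Pi^{1}_{k}$-formula $\psi$ with $N\models\forall x\exists Y\psi(x,Y)$. The same holds in $M$. By (a) the set $Z=\{(x,i):\exists Y(\psi^{*}(x,Y)\land i\in Y)\}$ exists in $M$, and $\forall x\,\psi(x,Z_{x})$. By (b) there is such a $Z$ in $N$.
\eprf

For the converse, fix a universal $\Pi^{1}_{k}$-formula $\pi(e,Y)$, and let $Y^{-}=\{i:i+1\in Y\}$. Say that $X$ \textit{exhausts} $H$ if for every $e$
\begin{equation}\label{eq:exhaust}
\exists d\,\pi(e,H_{d})\ \to\ X_{e}\neq\emptyset
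\qquad\mbox{and}\qquad
X_{e}\neq\emptyset\ \to\ \pi(e,(X_{e})^{-}).
\end{equation}

\begin{lemma}\label{lem:exhaust}
For each $n$, $\CA{k}+\Max_{k}$ proves that for every $P$ there is an $X$ which exhausts $J^{n}(X\oplus P)$.
\end{lemma}
\prf
Define $\Gamma(X)$ column by column, writing $H=J^{n}(X\oplus P)$. If $X_{e}=\emptyset$ and $\exists d\,\pi(e,H_{d})$, let
\[
\Gamma(X)_{e}=\{0\}\cup\{i+1:i\in H_{d}\}
\]
for the least such $d$. Otherwise let $\Gamma(X)_{e}=\emptyset$. This is a $\Ck$-operator. Let $D$ be its closed distinguished set, and $X=|D|$. The first half of (\ref{eq:exhaust}) follows from $\Gamma(X)\subset X$.

Suppose $X_{e}\neq\emptyset$, and let $a$ be $D$-minimal among the elements of $X$ of the form $(e,z)$. The $e$-th column of $D_{<a}$ is empty. By (\ref{eq:dist}) the $e$-th column of $D_{\leq a}$ is $\{0\}\cup\{i+1:i\in Y\}$ for some $Y$ with $\pi(e,Y)$. No $b=(e,z')$ lies strictly above $a$. Indeed, for such a $b$ the $e$-th column of $D_{<b}$ would be non-empty, so that $b\notin\Gamma(D_{<b})$. Therefore $(X_{e})^{-}=Y$.
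\eprf

\begin{lemma}\label{lem:cut}
Let $M\models\CA{k}+\Max_{k}$, and let $\rho(P)$ be a $\Pi^{1}_{2}$-formula which holds in $M$ of a set $P$. Then $\PF{k+1}+\AC{k+1}_{0}+\exists P\rho(P)$ has a model.
\end{lemma}
\prf
For $k\geq 2$ we may pass to the sets constructible from $P$, by Proposition \ref{prp:L}.\ref{prp:L.1} and Lemma \ref{lem:toL}.\ref{lem:toL.1}. So assume that $(M,P)$ is tame. Consider the following statement about $c$: there are $X$ and a sequence $(H^{m})_{m\leq c}$ such that
\[
H^{0}=X\oplus P,\qquad \forall m<c\,(H^{m+1}=J(H^{m})),\qquad X\mbox{ exhausts }H^{c}.
\]
By Lemma \ref{lem:exhaust} it holds in $M$ for each standard $c$. By compactness it holds for a nonstandard $c$ in an elementary extension $M'$. The pair $(M',P)$ is again tame. Fix such $c$, $X$ and $(H^{m})_{m\leq c}$, and let $N$ consist of all columns of the sets $H^{m}$ with $m$ standard.

For $m<c$, every set which is $\Sigma^{1}_{k}$-definable from columns of $H^{m}$ is a column of $H^{m+1}$. By arithmetical induction in $M'$, each column of $H^{m}$ is a column of $H^{m'}$ whenever $m\leq m'\leq c$. So $N$ contains $X$ and $P$, and is closed under $\Sigma^{1}_{k}$-definitions. By Proposition \ref{prp:tame}.\ref{prp:tame.3} it is a $\beta_{k}$-submodel of $M'$ satisfying $\CA{k}$. In particular $N\models\rho(P)$.

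Every set in $N$ is a column of $H^{c}$, every $(X_{e})^{-}$ is in $N$, and $\pi$ is absolute. Hence (\ref{eq:exhaust}) gives
\[
N\models\exists Y\pi(e,Y)\ \Leftrightarrow\ X_{e}\neq\emptyset .
\]
Thus the universal $\Sigma^{1}_{k+1}$-formula without set parameters defines a set in $N$, and $N\models\PF{k+1}$.

Finally let $N\models\forall x\exists Y\psi(x,Y)$ for a $\Pi^{1}_{k}$-formula $\psi$ with parameters in $N$. By $\Ck$-comprehension the set
\[
I=\{m\leq c:\forall x\exists d\,\psi(x,(H^{m})_{d})\}
\]
exists in $M'$. It contains every nonstandard $m\leq c$, so its least element $m$ is standard. Let $Z_{x}=(H^{m})_{d}$ for the least $d$ with $\psi(x,(H^{m})_{d})$. This is a $\Ck$-definition from parameters in $N$, since $H^{m}$ is a column of $H^{m+1}$. By Propositions \ref{prp:Ck}.\ref{prp:Ck.1} and \ref{prp:Ck}.\ref{prp:Ck.4} we have $Z\in N$ and $N\models\forall x\,\psi(x,Z_{x})$. So $N\models\AC{k+1}$.
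\eprf

\noindent
{\it Proof} of Theorem \ref{th:main}.
A $\Sigma^{1}_{3}$-sentence true in a $\beta_{2}$-submodel is true in the whole model. So Lemma \ref{lem:definable} and Theorem \ref{th:axiom} give, for $\Sigma^{1}_{3}$-sentences $A$,
\[
\CAw{k}+\QF{0,1}+\HBU\vdash A\ \Rightarrow\ \PF{k+1}+\CA{k}\vdash A .
\]
The negation of a $\Pi^{1}_{3}$-sentence has the form $\exists P\rho(P)$ with $\rho$ in $\Pi^{1}_{2}$. So Lemma \ref{lem:cut} and Theorem \ref{th:axiom} give, for $\Pi^{1}_{3}$-sentences $A$,
\[
\PF{k+1}+\AC{k+1}_{0}\vdash A\ \Rightarrow\ \CAw{k}+\HBU\vdash A .
\]
Both implications apply when $A$ is $\Sigma^{1}_{2}$ or $\Pi^{1}_{2}$. Since $\AC{k+1}_{0}$ includes $\CA{k}$, the four theories agree on such sentences.
\eprf

\noindent
{\it Proof} of Corollary \ref{cor:main}.
Write $T$ for $\PF{k+1}+\CA{k}$. By means of universal formulas, both $T$ and $\AC{k+1}_{0}$ are finitely axiomatizable. Let $B$ be any single theorem of $\AC{k+1}_{0}+\Max_{k}$. By Lemma \ref{lem:definable} and completeness, $T$ proves that $B$ has a countable coded $\beta$-model. This is a $\Sigma^{1}_{2}$-sentence, so $\CAw{k}+\HBU$ proves it as well. Taking for $B$ an axiomatization of $\AC{k+1}_{0}$ gives \ref{cor:main}.\ref{cor:main.1}.

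Moreover both theories prove the consistency of $B$, and both are sound. By G\"odel's second incompleteness theorem, $B$ axiomatizes neither $T$ nor one of the second order parts in Theorem \ref{th:axiom}. This yields \ref{cor:main}.\ref{cor:main.2} and \ref{cor:main}.\ref{cor:main.3}.
\eprf

\begin{thebibliography}{99}

\bibitem{A1} T. Arai, An ordinal analysis of a single stable ordinal, arXiv:2208.12944.

\bibitem{A2} T. Arai, Wellfoundedness proof with the maximal distinguished set, arXiv preprint, November 2022.

\bibitem{BDG} J. M. Barrett, R. G. Downey and N. Greenberg, Cousin's lemma in second-order arithmetic, arXiv:2105.02975.

\bibitem{B75} W. Buchholz, Normalfunktionen und konstruktive Systeme von Ordinalzahlen, in: Proof Theory Symposion, Kiel 1974, Lect. Notes Math. 500, Springer, 1975.

\bibitem{GRS} T. Gla{\ss}, M. Rathjen and A. Schl\"uter, On the proof-theoretic strength of monotone induction in explicit mathematics, Ann. Pure Appl. Logic 85 (1997), 1--46.

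\bibitem{H} J. Hunter, Higher-order reverse topology, Ph.D. thesis, University of Wisconsin--Madison, 2008.

\bibitem{K} U. Kohlenbach, Higher order reverse mathematics, in: Reverse Mathematics 2001, Lect. Notes Log. 21, ASL, 2005.

\bibitem{N18} D. Normann, Functionals of type 3 as realisers of classical theorems in analysis, in: Proceedings of CiE 2018, Lect. Notes Comput. Sci. 10936, Springer, 2018.

\bibitem{N20} D. Normann, Computability and non-monotone induction, arXiv:2006.03389.

\bibitem{NS1} D. Normann and S. Sanders, On the mathematical and foundational significance of the uncountable, J. Math. Log. 19 (2019), arXiv:1711.08939.

\bibitem{NS2} D. Normann and S. Sanders, The strength of compactness in computability theory and nonstandard analysis, Ann. Pure Appl. Logic 170 (2019), arXiv:1801.08172.

\bibitem{R96} M. Rathjen, Monotone inductive definitions in explicit mathematics, J. Symb. Logic 61 (1996), 125--146.

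\bibitem{R05} M. Rathjen, An ordinal analysis of parameter free $\Pi^{1}_{2}$-comprehension, Arch. Math. Logic 44 (2005), 263--362.

\bibitem{RA} W. Richter and P. Aczel, Inductive definitions and reflecting properties of admissible ordinals, in: Generalized Recursion Theory, North-Holland, 1974.

\bibitem{S} S. G. Simpson, Subsystems of Second Order Arithmetic, second edition, Cambridge University Press, 2009.

\bibitem{Z} E. Zermelo, Beweis, da{\ss} jede Menge wohlgeordnet werden kann, Math. Ann. 59 (1904), 514--516.

\end{thebibliography}

\end{document}
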